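\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{Sg}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\RsHom}{\mathbf{R}\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\MCM}{MCM}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
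\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\title{Duality for complete intersections via transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stevenson's theorem that Grothendieck duality preserves each thick subcategory of the singularity category, and of the bounded derived category, of a complete intersection ring. The argument comes down to the equality of the ranks of a matrix and its transpose. It uses no classification of thick subcategories and no nilpotence theorem. We also obtain the full version of the theorem for complete intersection schemes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $R$ be a local complete intersection. Dao and Takahashi asked \cite[Question~5.3]{DT} whether a resolving subcategory of maximal Cohen-Macaulay modules containing $M$ must also contain $\Hom_R(M,R)$. Stevenson showed that it must. He proved that for a complete intersection ring, and more generally for suitable complete intersection schemes, Grothendieck duality preserves all thick subcategories of the singularity category, and all thick subcategories of the bounded derived category that are closed under tensoring with perfect complexes \cite[Theorem~2.5 and Corollary~4.11]{St1}. We give an elementary proof of these results, for rings in Theorem~\ref{thm_ring} and for schemes in Theorem~\ref{thm_scheme}.

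The earlier proofs all pass through a classification of thick subcategories. Stevenson uses the one in \cite{St2}, which is built on tensor actions and an equivalence of Orlov \cite{Or}. Liu and Pollitz \cite{LP1} found two shorter proofs for rings. Both combine a local-to-global principle \cite{BIK}, the formality of the Koszul complex of a local complete intersection \cite{AI}, and the classification over exterior algebras \cite{CI}. The last of these rests on the BGG correspondence and the Hopkins--Neeman theorem. The work closest to ours is \cite{LP2}, where the same authors deduce the ring case from a curved BGG equivalence and a classification for curved modules, obtained by tensor nilpotence. For that classification see also Briggs \cite[Theorem~A.11]{WB} and Hirano \cite{Hi}.

We use the same curved modules, which are graded matrix factorizations, but need none of these theorems. A Koszul complex calculation shows that a complex and its dual come from a factorization $F$ and its transpose. If one allows factorizations of infinite rank as targets, then $F$ and its transpose have the same right orthogonal, since this can be checked over fields. A compactness argument then builds the transpose from $F$. This settles the case of rings, and two further lemmas give the case of schemes.

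The individual ingredients are not new. The passage between complexes and factorizations goes back to Shamash \cite{Sh} and Eisenbud \cite{Ei}; we use the form given to it by Avramov and Buchweitz \cite{AB}. The relation between duality and transposition has been exploited by Briggs, McCormick and Pollitz \cite{BMP}. Testing at residue fields and returning to finite objects by compactness are techniques of Neeman \cite{Ne1,Ne2}. Our contribution is to put these together into a direct proof of duality.

\section{Duality for complete intersection rings}\label{sec_ring}

Gradings are cohomological, and $\langle A\rangle$ is the thick subcategory generated by an object $A$. We will use the following observation three times. For a thick subcategory $\cC$ and a morphism $g\colon A\to B$,
\begin{equation}\label{eq_cone}
\text{if $g$ factors through an object of $\cC$ and $\operatorname{cone}(g)\in\cC$, then $A\in\cC$.}
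\end{equation}
Indeed, in the Verdier quotient by $\cC$ the morphism $g$ is both zero and invertible.

Fix a commutative noetherian regular ring $Q$ and a regular sequence $f_1,\dots,f_c$ in $Q$. Unadorned tensor products in this section are over $Q$. Put
\[
R=Q/(f_1,\dots,f_c),\qquad S=Q[\chi_1,\dots,\chi_c],\qquad w=\sum f_i\chi_i,
\]
where each $\chi_i$ has degree $2$. As $R$ is Gorenstein, $(-)^\vee=\RHom_R(-,R)$ is a duality on $\D^b(\modu R)$. It induces one on $\Dsg(R)$, the idempotent completion of the quotient of $\D^b(\modu R)$ by the perfect complexes. We write $\pi$ for the canonical functor to $\Dsg(R)$.

\begin{defn}
A \emph{factorization} is a graded projective $S$-module $F$ with an $S$-linear endomorphism $\delta$ of degree $1$ such that $\delta^2=w$. It is \emph{finite} if $F$ is finitely generated. In that case its \emph{transpose} is the factorization $F^\tr=\Hom_S(F,S)$ with endomorphism $\phi\mapsto\phi\circ\delta$.
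\end{defn}

Shifts, cones and homotopies of factorizations are defined by the same formulas as for complexes. For factorizations $F$ and $G$, the usual differential $g\mapsto\delta g-(-1)^{|g|}g\delta$ on the graded module $\Hom_S(F,G)$ has square zero. The reduction $\overline F=R\otimes F$ is a complex of $R$-modules, and reduction preserves shifts, cones and homotopies.

We first recall a well known test for exactness (compare \cite{Ha}) and include its proof. Here the grading is ignored, and $k(\fp)$ is the residue field at an arbitrary prime $\fp$ of $S$.

\begin{lem}\label{lem_fibres}
Let $C$ be a flat $S$-module with an endomorphism of square zero. Then $H(C)=0$ if and only if $H(C\otimes_S k(\fp))=0$ for every prime $\fp$.
\end{lem}
\begin{proof}
The functor $h(N)=H(C\otimes_S N)$ commutes with localization and turns short exact sequences into long exact sequences. If $h(S)=0$ then $h(S_\fp)=0$. Since $S$ is regular, $k(\fp)$ has a finite free resolution over $S_\fp$, so $h(k(\fp))=0$.

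If $h(S)\neq0$, choose an ideal $I$ maximal subject to $h(S/I)\ne0$. For $s\notin I$ consider
\[
0\longrightarrow S/(I:s)\stackrel{s}{\longrightarrow}S/I\longrightarrow S/(I,s)\longrightarrow0.
\]
By maximality $h$ kills the last term, so it inverts the first map. Maximality now forces $(I:s)=I$. Thus $I$ is prime and every $s\notin I$ acts bijectively on $h(S/I)$. Hence $h(k(I))=h(S/I)\neq0$.
\end{proof}

\begin{lem}\label{lem_orth}
Let $F$ be a finite factorization and $G$ any factorization. Then $\Hom_S(F,G)$ is exact if and only if $\Hom_S(F^\tr,G)$ is exact.
\end{lem}
\begin{proof}
Both are projective $S$-modules. By Lemma~\ref{lem_fibres} it is enough to compare their fibres $\Hom_k(F_k,G_k)$ and $\Hom_k(F^\tr_k,G_k)$ at each residue field $k$ of $S$. The vector spaces involved are still graded by parity.

If $w\ne0$ in $k$ then both fibres are exact, because $G_k$ has a contracting homotopy: take $w^{-1}\delta$ on the even part and zero on the odd part. If $w=0$ in $k$ then $F_k$, $F_k^\tr$ and $G_k$ are $\mathbb Z/2$-graded complexes of vector spaces, so the two fibres have cohomology
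\[
\Hom_k(H(F_k),H(G_k))\quad\text{and}\quad\Hom_k(H(F^\tr_k),H(G_k)).
\]
These vanish together, as $\dim H(F_k)=\dim F_k-2\rank(\delta_k)$ is unchanged by transposition.
\end{proof}

\begin{prop}\label{prop_transpose}
If $F$ is a finite factorization then $\overline{F^\tr}\in\langle\overline F\rangle$ in $\D(R)$.
\end{prop}
\begin{proof}
We construct finite factorizations $F^\tr=G_0\subseteq G_1\subseteq\cdots$. Given $G_n$, choose finitely many homogeneous generators for the $S$-module of cycles in $\Hom_S(F,G_n)$. They define a morphism from a finite sum of shifts of $F$ to $G_n$, and we let $G_{n+1}$ be its cone. Every cycle in $\Hom_S(F,G_n)$ then becomes a boundary in $\Hom_S(F,G_{n+1})$.

The inclusions split as maps of modules, so $G=\bigcup G_n$ is a factorization. Any map from a finitely generated module to $G$ lands in some $G_n$. Therefore $\Hom_S(F,G)$ is exact, and by Lemma~\ref{lem_orth} so is $\Hom_S(F^\tr,G)$. In particular the inclusion $F^\tr\to G$ is null-homotopic, and the homotopy takes values in some $G_n$. Thus $\overline{F^\tr}\to\overline{G_n}$ is zero in $\D(R)$. Its cone $\overline{G_n/G_0}$ is a finite iterated extension of shifts of $\overline F$, so \eqref{eq_cone} applies.
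\end{proof}

It remains to realize a complex and its dual as $\overline F$ and $\overline{F^\tr}$, up to shift. Let $K$ be the Koszul dg algebra on $f_1,\dots,f_c$. A dg $K$-module is a complex $(P,d)$ of $Q$-modules with operators $e_1,\dots,e_c$ of degree $-1$ satisfying
\[
e_i^2=0,\qquad e_ie_j=-e_je_i,\qquad de_i+e_id=f_i.
\]
Since $K\to R$ is a quasi-isomorphism, restriction of scalars $\D(R)\to\D(K)$ is an equivalence.

Call $P$ \emph{finite} if it is a bounded complex of finitely generated projective $Q$-modules. The relations above then say that
\[
F(P)=\Big(S\otimes P,\ d+\sum\chi_ie_i\Big)
\]
is a finite factorization. Transposing $d$ and the $e_i$, without signs, makes $\Hom_Q(P,Q)$ into a finite dg $K$-module $P^\tr$. By construction $F(P^\tr)=F(P)^\tr$.

\begin{lem}\label{lem_res}
Let $M$ be a bounded complex of finitely generated $R$-modules.
\begin{itemize}
\item[$(i)$] There is a quasi-isomorphism of dg $K$-modules $P\to M$ with $P$ finite.
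\item[$(ii)$] For such a $P$ we have $P^\tr\cong\Sigma^{-c}M^\vee$ in $\D(K)$.
\end{itemize}
\end{lem}
\begin{proof}
$(i)$ Killing cycles gives a $K$-linear quasi-isomorphism $A\to M$ with $A$ bounded above and finitely generated free over $Q$ in each degree. For $n\ll0$ the dg submodule $A^{<n}+dA^{n-1}$ is exact and maps to zero in $M$. Moreover $A^n/dA^{n-1}$ is projective for $n\ll0$, because $Q$ is regular. Take $P$ to be the quotient of $A$ by this submodule.

$(ii)$ The standard dg $K$-module structure on $\Hom_Q(P,Q)$ is given on $\phi$ of degree $n$ by $d\phi=(-1)^{n+1}\phi d$ and $e_i\phi=(-1)^n\phi e_i$. Multiplication by $(-1)^{n(n+1)/2}$ in degree $n$ identifies it with $P^\tr$. An injective resolution $Q\to I$ yields $K$-linear quasi-isomorphisms
\[
\Hom_Q(P,Q)\longrightarrow\Hom_Q(P,I)\longleftarrow\Hom_Q(M,I)=\Hom_R(M,\Hom_Q(R,I)).
\]
Finally, $\Hom_Q(R,I)$ is an injective resolution of $\Sigma^{-c}R$, as $f_1,\dots,f_c$ is a regular sequence.
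\end{proof}

\begin{lem}\label{lem_koszul}
If $P$ is a finite dg $K$-module then $\overline{F(P)}\cong\Sigma^cP$ in $\D(K)$.
\end{lem}
\begin{proof}
The elements $u_i=1\otimes e_i-e_i\otimes1$ of $K\otimes K$ are cycles. They generate an exterior algebra $\Lambda$, and $K\otimes K=\Lambda\otimes(1\otimes K)$ as dg algebras. Consequently $K\otimes P\cong\Lambda\otimes P$ as dg $\Lambda$-modules. Consider
\[
C=\Big(S\otimes K\otimes P,\ d_{K\otimes P}+\sum\chi_iu_i\Big),
\]
which is a dg $K$-module through the operators $e_i\otimes1$.

The augmentation $K\to R$ induces a $K$-linear map $C\to\overline{F(P)}$. Filter both sides by powers of $(\chi_1,\dots,\chi_c)$. These filtrations are finite in each degree, and on subquotients the map is a sum of shifts of the quasi-isomorphism $K\otimes P\to R\otimes P$. So $C\to\overline{F(P)}$ is a quasi-isomorphism.

On the other hand, $C\cong(S\otimes\Lambda,\sum\chi_iu_i)\otimes P$ as complexes. The first factor is the Koszul complex on $\chi_1,\dots,\chi_c$, whose cohomology is free over $Q$ on $u_1\cdots u_c$. Hence the inclusion of $u_1\cdots u_c\otimes P$ in $C$ is a quasi-isomorphism. The $u_i$ annihilate this subcomplex, so $e_i\otimes1$ acts on it as $1\otimes e_i$ does. It is therefore a dg $K$-submodule isomorphic to $\Sigma^cP$.
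\end{proof}

\begin{thm}\label{thm_ring}
We have $\langle M^\vee\rangle=\langle M\rangle$ for all $M\in\D^b(\modu R)$. Consequently all thick subcategories of $\D^b(\modu R)$ and of $\Dsg(R)$ are closed under $(-)^\vee$.
\end{thm}
\begin{proof}
Choose $P\to M$ as in Lemma~\ref{lem_res} and let $F=F(P)$. Lemmas~\ref{lem_res} and~\ref{lem_koszul} give
\[
\overline F\cong\Sigma^cM\quad\text{and}\quad\overline{F^\tr}=\overline{F(P^\tr)}\cong M^\vee
\]
in $\D(K)$, and hence in $\D(R)$. So $M^\vee\in\langle M\rangle$ by Proposition~\ref{prop_transpose}. The reverse containment follows from $M^{\vee\vee}\cong M$.

Now let $\cD\subseteq\Dsg(R)$ be thick. We have just seen that $\pi^{-1}\cD$ is closed under duality. An object $A\in\cD$ is the image of an idempotent $\varepsilon$ on an object of the Verdier quotient. The cone of $1-\varepsilon$ is $A\oplus\Sigma A$, so $A\oplus\Sigma A\cong\pi M$ for some $M\in\pi^{-1}\cD$. Then $A^\vee$ is a summand of $\pi(M^\vee)$, and so lies in $\cD$.
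\end{proof}

\begin{rem}
Buchweitz's equivalence \cite{Bu} identifies the stable category of $\MCM R$ with the Verdier quotient above, and $\Hom_R(-,R)$ with $(-)^\vee$. So thick subcategories of the stable category are closed under $\Hom_R(-,R)$, and so are their preimages, the thick subcategories of $\MCM R$ containing $R$. As explained in \cite{St1}, this answers the question of Dao and Takahashi.
\end{rem}

\begin{rem}
Letz \cite{Le} proved that for objects $M,N$ of the bounded derived category of a commutative noetherian ring, $N\in\langle M\rangle$ holds if and only if it holds over the completion of each local ring. As observed in \cite[Remark~3.4]{LP1}, this extends Theorem~\ref{thm_ring} to all locally complete intersection rings. We do not use this below.
\end{rem}

\section{Duality and singular supports for schemes}

We now take up the setting of \cite{St1}. Let $T$ be a separated regular noetherian scheme of finite Krull dimension, and $\cE$ a vector bundle of rank $c$ on $T$. Let $j\colon X\to T$ be the zero scheme of a section $t$ of $\cE$ whose components form a regular sequence at each point of $X$. We write $(-)^\vee=\RsHom(-,\cO_X)$ on $\D^b(\Coh X)$, and define $\Dsg(X)$ and $\pi$ as for rings.

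Let $q\colon T'=\Proj\Sym\cE\to T$ be the projective bundle, with tautological quotient $q^*\cE\to\cO_\cE(1)$. Let $Y\subseteq T'$ be the zero scheme of the section of $\cO_\cE(1)$ induced by $t$. The scheme $Z=q^{-1}X$ has a projection $p\colon Z\to X$ and a closed immersion $\iota\colon Z\to Y$. The singular support of $M\in\D^b(\Coh X)$ is
\[
\supp\pi M=\{y\in Y\mid(\iota_*p^*M)_y\text{ is not perfect over }\cO_{Y,y}\}.
\]

Call a thick subcategory of $\D^b(\Coh X)$ \emph{stable} if it is closed under tensoring with the restriction of any line bundle on $T$. We omit such restrictions from the notation.

Being separated, regular and noetherian, $T$ has an ample family of line bundles \cite[II.2.2.7.1]{SGA6}. Thus every coherent sheaf on $T$ is a quotient of a vector bundle. Also $X$ has a finite cover by affine opens $U_1,\dots,U_l$, each the nonvanishing locus on $X$ of a section of a line bundle on $T$, and each the spectrum of a ring as in Section~\ref{sec_ring}. The next lemma is a standard patching argument.

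\begin{lem}\label{lem_glue}
Let $\cC$ be stable, let $M\in\cC$, and let $N\in\D^b(\Coh X)$. If $N|_{U_a}\in\langle M|_{U_a}\rangle$ for every $a$, then $N\in\cC$.
\end{lem}
\begin{proof}
Let $U$ be one of the $U_a$, defined by a section $s$ of $L$. For $A,B\in\D^b(\Coh X)$ we have the usual formula for clearing denominators,
\[
\Hom(A|_U,B|_U)=\varinjlim_n\Hom(A,L^n\otimes B),
\]
where the transition maps are multiplication by $s$. It shows that the restrictions to $U$ of objects of $\cC$ form, up to isomorphism, a full triangulated subcategory. So the identity of $N|_U$ factors through $C|_U$ for some $C\in\cC$. Clearing denominators in this factorization, we find that $s^n\colon N\to L^n\otimes N$ factors through an object of $\cC$ for some $n$.

By \eqref{eq_cone} it suffices to prove that the cone of $s^n$ lies in $\cC$. This cone again satisfies the hypothesis on $N$, since the $U_a$ are affine. It vanishes on $U$, and also wherever $N$ does. Repeating this step for each $U_a$ in turn reduces us to $N=0$.
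\end{proof}

In \cite{St2} the analogue of the next lemma is obtained through Orlov's equivalence. Here it follows from Lemma~\ref{lem_koszul}.

\begin{lem}\label{lem_ample}
If $\cO_\cE(1)$ is ample, then every thick subcategory $\cC$ of $\D^b(\Coh X)$ containing the perfect complexes is stable.
\end{lem}
\begin{proof}
Lemmas~\ref{lem_res}$(i)$ and~\ref{lem_koszul} hold over $T$ with the same proofs, once we use vector bundles in place of finitely generated free or projective modules and take $K=\bigwedge\cE^\vee$ and $S=\Sym\cE$. Indeed, the quasi-isomorphism $K\to j_*\cO_X$ again induces an equivalence of derived categories \cite{Stacks}. Locally the $\chi_i$ and the $e_i$ are dual bases, so the operators $\sum\chi_ie_i$ and $\sum\chi_iu_i$ are globally defined. The only change is that $u_1\cdots u_c$ is now a local generator of $\det\cE^\vee$. Given $M\in\cC$, we therefore take a finite resolution $P$ of $\Sigma^{-c}\det\cE\otimes M$ and obtain
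\[
M\cong C_0:=\Big(S\otimes j^*P,\ d+\sum\chi_ie_i\Big).
\]

Let $L$ be a line bundle on $T$. For large $n$ both $q^*L\otimes\cO_\cE(n)$ and $q^*L^{-1}\otimes\cO_\cE(n)$ are generated by finitely many global sections. Pairing these generators in all possible ways gives sections
\[
a_k\in H^0(T,L\otimes\Sym^n\cE),\qquad b_k\in H^0(T,L^{-1}\otimes\Sym^n\cE)\qquad(1\le k\le r)
\]
whose products $s_k=a_kb_k$ have no common zero on $T'$. Define $C_k$ inductively as the cone of $s_k\colon\Sigma^{-4n}C_{k-1}\to C_{k-1}$. Each $C_k$ is a dg $S$-module and lies in $\cC$. Furthermore $L\otimes C_k$ is the cone of the composite
\[
\Sigma^{-4n}L\otimes C_{k-1}\stackrel{b_k}{\longrightarrow}\Sigma^{-2n}C_{k-1}\stackrel{a_k}{\longrightarrow}L\otimes C_{k-1}.
\]
By \eqref{eq_cone}, if $L\otimes C_k\in\cC$ then $L\otimes C_{k-1}\in\cC$. So to prove $L\otimes M\in\cC$ it is enough to show that $C_r$ is perfect.

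Let $B=\bigoplus_m B_m$ be the Koszul complex of $s_1,\dots,s_r$ over $S$, decomposed by polynomial degree. Each $B_m$ is a bounded complex of vector bundles on $T$. Since the $s_k$ have no common zero on $T'$, there is an $m_0$ such that $B_m$ is exact, hence locally split, for $m\ge m_0$. Now $C_r$ is $B\otimes j^*P$ with the differential modified by $\sum\chi_ie_i$, which raises $m$ by one. So the subcomplexes $B_{\ge m}\otimes j^*P$ give a filtration of $C_r$ which is finite in each degree and has subquotients $B_m\otimes j^*P$. It follows that $B_{\geq m_0}\otimes j^*P$ is exact. The quotient of $C_r$ by this subcomplex is a bounded complex of vector bundles on $X$, as required.
\end{proof}

\begin{thm}\label{thm_scheme}
Let $X$ be as above.
\begin{itemize}
\item[$(i)$] Every stable thick subcategory of $\D^b(\Coh X)$ is closed under $(-)^\vee$. In particular this holds for those closed under tensoring with perfect complexes.
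\item[$(ii)$] We have $\supp\pi M=\supp\pi(M^\vee)$ for all $M\in\D^b(\Coh X)$.
\item[$(iii)$] If $\cO_\cE(1)$ is ample, every thick subcategory of $\Dsg(X)$ is closed under $(-)^\vee$.
\end{itemize}
In $(i)$ and $(iii)$ the duality thus restricts to an equivalence between the subcategory and its opposite.
\end{thm}
\begin{proof}
$(i)$ Duality commutes with restriction to each $U_a$, so Theorem~\ref{thm_ring} allows us to apply Lemma~\ref{lem_glue} with $N=M^\vee$.

$(ii)$ Fix $y\in Y$. The objects $M$ with $y\notin\supp\pi M$ form a thick subcategory, which is stable by the projection formula. Now use $(i)$ and $M^{\vee\vee}\cong M$.

$(iii)$ Let $\cD\subseteq\Dsg(X)$ be thick. Then $\pi^{-1}\cD$ is stable by Lemma~\ref{lem_ample}, so it is closed under duality by $(i)$. The last paragraph of the proof of Theorem~\ref{thm_ring} shows that $\cD$ is too.

The final assertion follows from biduality.
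\end{proof}

This contains \cite[Theorem~2.5 and Corollary~4.11]{St1}, where $\cO_\cE(1)$ is assumed to be ample throughout.

\section{Symmetric vanishing of cohomology}

We close by recovering the application in \cite[Theorem~3.1 and Corollary~4.12]{St1}; the deduction is Stevenson's.

\begin{cor}
Let $M$ and $N$ be objects of $\D^b(\modu R)$, of $\Dsg(R)$, or, when $\cO_\cE(1)$ is ample, of $\Dsg(X)$. If $\Hom(M,\Sigma^nN)=0$ for all $n\in\mathbb Z$, then $\Hom(N,\Sigma^nM)=0$ for all $n\in\mathbb Z$.
\end{cor}
\begin{proof}
Dualizing the hypothesis shows that there are no nonzero morphisms from $\langle N^\vee\rangle$ to $\langle M^\vee\rangle$. By Theorems~\ref{thm_ring} and~\ref{thm_scheme} these subcategories are $\langle N\rangle$ and $\langle M\rangle$.
\end{proof}

\end{document}
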